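\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\V}{\operatorname{Var}}
\newcommand{\ii}{\mathrm{i}}

\title{Hellinger affinity, Fourier bias correction and
optimal estimation of the $\ell_1$ norm of normal means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Cai and Low on the minimax risk for
estimating $\frac1n\sum|\theta_i|$ from $Y\sim N(\theta,I_n)$. It covers both
the exact asymptotic risk for bounded means and the rate $1/\log n$ for
unrestricted means.

For unrestricted means, subtracting one bounded Fourier integral from each
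$|y_i|$ gives an estimator with risk at most $2/\log n$ for every $n\ge2$.
No sample splitting, preliminary test or case analysis is needed. The other
bounds are proved without a constrained risk inequality, Hermite expansions
or bounds on polynomial coefficients. As a separate complement, the
unrestricted minimax risk is shown to be asymptotic to $\beta_*^2/\log n$,
where $\beta_*$ is Bernstein's constant.
\end{abstract}

\section{Introduction}

The accuracy with which a functional of many parameters can be estimated
depends strongly on its smoothness. A single corner can slow the minimax
rate from a power of the sample size to a power of its logarithm.
\citet{LNS99}, in their study of the $L_r$ norm of a regression function,
showed how approximation theory enters such problems. It supplies a
smooth substitute for the functional that can be estimated without bias, and
by duality it supplies two priors that are hard to distinguish.

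\citet{CL11} made these ideas sharp in the normal means model. Here one
observes independent $y_i\sim N(\theta_i,1)$, $1\le i\le n$, and estimates
$T(\theta)=n^{-1}\sum_{i=1}^n|\theta_i|$. For $0<M\le\infty$ write
\[
R_n(M)=\inf_{\hat T}\ \sup_{\theta\in\RR^n:\ \max_i|\theta_i|\le M}
E_\theta\bigl(\hat T-T(\theta)\bigr)^2 .
\]
Let $p_k$ be the real polynomial of degree at most $k$ closest to $|x|$ in
the uniform norm on $[-1,1]$, and let $\delta_k$ be its error. Bernstein's
constant is
\begin{equation}\label{beta}
\beta_*=\lim_{k\to\infty}k\delta_k=0.2801\ldots;
\end{equation}
the limit exists and is positive by \citet{Bernstein}. The main theorem of
Cai and Low reads as follows.

\begin{theorem}[Cai and Low]\label{main}
For each fixed $0<M<\infty$, as $n\to\infty$,
\[
R_n(M)=\beta_*^2M^2\Bigl(\frac{\log\log n}{\log n}\Bigr)^2(1+o(1)),
\qquad\text{while}\qquad
R_n(\infty)\asymp\frac1{\log n}.
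\]
\end{theorem}

The longest part of the original proof is the upper bound on $R_n(\infty)$.
Each observation is split in two by adding noise. One half is used to test
whether the mean is small, and the other is passed either to a truncated
polynomial estimator or to the absolute value. Bias and variance are then
analyzed in three ranges of the mean. The extension to sparse vectors by
\citet{CCT20} also splits and tests. For the lower bound, the exposition of
\citet[Section~4.7]{RH23} follows the original argument. \citet{PW19}
recover the order of the risk for bounded means from a general duality
theorem, which determines it up to a constant factor.

The aim of this paper is a simpler proof of all of Theorem~\ref{main}. The
main change is to approximate the \emph{bias} of $|y_i|$ on the whole line,
instead of approximating $|\theta_i|$ near the origin. That bias is an
absolutely convergent cosine integral. Its low frequencies have a bounded
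unbiased estimator, and its high frequencies are uniformly small. There is
then no need to find out which means are large. Fourier estimators of
absolute moments are known in deconvolution, the closest work being
\citet{Pensky17}.

The other bounds keep the priors and the polynomial estimator of Cai and Low
but analyze them more directly. Beyond textbook analysis and probability,
the only result quoted is \eqref{beta}, which defines the constant in the
statement.

Section~\ref{sec:general} gives an inequality for two priors, and
Section~\ref{sec:lower} derives both lower bounds from it. The upper bounds
for bounded and unbounded means are in Sections~\ref{sec:bounded}
and~\ref{sec:unbounded}. The latter section also states the exact constant
for unbounded means, which is not needed for Theorem~\ref{main}.
Section~\ref{sec:discussion} compares the argument with earlier work.
Section~\ref{sec:proofs} proves two elementary lemmas and the exact constant.

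\section{A lower bound from two priors}\label{sec:general}

Throughout, $\phi$ is the standard normal density and $Z,Z'$ are independent
standard normal variables. For probability measures $\mu_0,\mu_1$ on $\RR$
set
\[
m_j=\int|t|\,\mu_j(dt),\qquad f_j(y)=\int\phi(y-t)\,\mu_j(dt),\qquad
H^2=\int\bigl(\sqrt{f_1}-\sqrt{f_0}\bigr)^2 .
\]
We use the following form of the affinity argument of \citet{LeCam73}; see
also the method of two fuzzy hypotheses in \citet{Tsybakov09}.

\begin{proposition}\label{two}
Let $0<M\le\infty$. If $\mu_0$ and $\mu_1$ are supported in $\{|t|\le M\}$
and have second moments at most $v^2<\infty$, then
\[
\sqrt{R_n(M)}\ \ge\ \frac{|m_1-m_0|}{2}\Bigl(1-\frac{nH^2}{2}\Bigr)
-\frac{v}{\sqrt n}.
\]
\end{proposition}

\begin{proof}
Let $\hat T$ have maximum risk $r^2$. When the $\theta_i$ are drawn
independently from $\mu_j$, the data have density $F_j(y)=\prod_i f_j(y_i)$,
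and $T(\theta)$ has mean $m_j$ and variance at most $v^2/n$. The triangle
inequality in $L_2$ gives
$\{\int(\hat T-m_j)^2F_j\}^{1/2}\le r+v/\sqrt n$. Hence, by Cauchy--Schwarz,
\[
|m_1-m_0|\int\sqrt{F_0F_1}
\ \le\ \sum_{j=0}^1\int|\hat T-m_j|\sqrt{F_0F_1}
\ \le\ 2\Bigl(r+\frac v{\sqrt n}\Bigr).
\]
Finally, $\int\sqrt{F_0F_1}=(1-H^2/2)^n\ge1-nH^2/2$.
\end{proof}

\section{Lower bounds for the $\ell_1$ norm of normal means}\label{sec:lower}

The priors are those of \citet{LNS99} and \citet{CL11}. The short duality
argument that produces them is given in Section~\ref{sec:lemmas}.

\begin{lemma}\label{priors}
For $0<M<\infty$ and $k\ge1$ there are symmetric probability measures
$\mu_0,\mu_1$ on $[-M,M]$ whose moments agree up to order $k$ and for which
$m_1-m_0=2M\delta_k$.
\end{lemma}

\begin{theorem}\label{lower}
For each fixed $0<M<\infty$,
\[
\sqrt{R_n(M)}\ge(\beta_*+o(1))\,M\,\frac{\log\log n}{\log n},
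\qquad
\sqrt{R_n(\infty)}\ge\frac{\beta_*+o(1)}{4\sqrt{\log n}} .
\]
\end{theorem}

\begin{proof}
Take the priors of Lemma~\ref{priors} with $k\ge M^2$, and put
$\nu=\mu_1-\mu_0$. By symmetry,
\[
f_j(y)=\phi(y)\int e^{-t^2/2}\cosh(ty)\,\mu_j(dt)\ \ge\ e^{-M^2/2}\phi(y).
\]
Since $\int\phi(y-s)\phi(y-t)/\phi(y)\,dy=e^{st}$,
\[
\int\frac{(f_1-f_0)^2}{\phi}
=\iint e^{st}\,\nu(ds)\,\nu(dt)
=\sum_{l>k}\frac{\bigl(\int t^l\,d\nu\bigr)^2}{l!}
\le4\sum_{l>k}\Bigl(\frac{M^2}{k}\Bigr)^l\frac{k^l}{l!}
\le4\Bigl(\frac{eM^2}{k}\Bigr)^k .
\]
These two displays give
\begin{equation}\label{hell}
H^2=\int\frac{(f_1-f_0)^2}{(\sqrt{f_1}+\sqrt{f_0})^2}
\le e^{M^2/2}\Bigl(\frac{eM^2}{k}\Bigr)^k .
\end{equation}
For any choice of $M$ and $k$ with $k\to\infty$ and $nH^2\to0$,
Proposition~\ref{two} and \eqref{beta} yield
\begin{equation}\label{both}
\sqrt{R_n(\infty)}\ \ge\ \sqrt{R_n(M)}\ \ge\
(\beta_*+o(1))\frac Mk-\frac M{\sqrt n}.
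\end{equation}

For fixed $M$, take $k=\lceil c\log n/\log\log n\rceil$ with $c>1$. Then
\eqref{hell} gives $H^2\le n^{-c+o(1)}$, and the first claim follows from
\eqref{both} on letting $c\downarrow1$. For the second claim, take
$M=\sqrt{\log n}$ and $k=\lceil4\log n\rceil$. Then
$nH^2\le n^{3/2-4\log(4/e)}\to0$, because $4\log(4/e)>1.54$, and
\eqref{both} applies again.
\end{proof}

\section{Sharp estimation for bounded normal means}\label{sec:bounded}

All our estimators have the form $\hat T_g=n^{-1}\sum_i g(y_i)$. By
independence, the maximum risk of $\hat T_g$ over $\max_i|\theta_i|\le M$ is
at most
\begin{equation}\label{bv}
\sup_{|u|\le M}\bigl(Eg(u+Z)-|u|\bigr)^2
+\frac1n\sup_{|u|\le M}\V g(u+Z).
\end{equation}

For a polynomial, the bias caused by Gaussian noise is canceled by adding
imaginary Gaussian noise of the same variance; see \citet{Stefanski89}. We
therefore take
\begin{equation}\label{gpoly}
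g(y)=M\,E\,p_k\Bigl(\frac{y+\ii Z'}{M}\Bigr),
\qquad k=\Bigl\lfloor\frac{\log n}{\log\log n}\Bigr\rfloor ,
\end{equation}
which is real because $Z'$ is symmetric. Its variance is controlled by a
crude growth bound, proved in Section~\ref{sec:lemmas}.

\begin{lemma}\label{growth}
For $k\ge1$ and all complex $z$, $|p_k(z)|\le2e^k(1+|z|)^k$.
\end{lemma}

\begin{theorem}\label{bounded}
For fixed $0<M<\infty$ and $g$ as in \eqref{gpoly}, the maximum risk of
$\hat T_g$ over $\max_i|\theta_i|\le M$ is at most
$(\beta_*^2+o(1))M^2(\log\log n/\log n)^2$.
\end{theorem}

\begin{proof}
Let $|u|\le M$ and $W=Z+\ii Z'$. The law of $W$ is rotation invariant, so
$EW^l=0$ for $l\ge1$. Therefore
\[
Eg(u+Z)=M\,Ep_k\bigl((u+W)/M\bigr)=Mp_k(u/M),
\]
and the absolute bias is at most $M\delta_k=(\beta_*+o(1))M/k$.

Next, $E|W|^{2k}=2^kk!\le(2k)^k$. Jensen's inequality, Lemma~\ref{growth}
and Minkowski's inequality give
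\[
Eg(u+Z)^2\le M^2E\Bigl|p_k\Bigl(\frac{u+W}M\Bigr)\Bigr|^2
\le4M^2e^{2k}\Bigl(2+\frac{\sqrt{2k}}{M}\Bigr)^{2k}\le(Ck)^k,
\]
where $C$ depends only on $M$. Since $n\ge(\log n)^k$, the second term of
\eqref{bv} is at most $(Ck/\log n)^k\le(C/\log\log n)^k=o(k^{-2})$.
\end{proof}

\section{Estimation for unbounded normal means}\label{sec:unbounded}

\subsection{Correcting the bias of the absolute value}

For $L=\sqrt{\log n}$ define
\begin{equation}\label{gfour}
g(y)=|y|-h(y),\qquad
h(y)=\frac2\pi\int_0^L\frac{e^{t^2/2}-1}{t^2}\,\cos(ty)\,dt .
\end{equation}

\begin{theorem}\label{unbounded}
With $g$ as in \eqref{gfour}, for every $n\ge2$ and every $\theta\in\RR^n$,
\[
E_\theta\bigl(\hat T_g-T(\theta)\bigr)^2\le\frac2{\log n}.
\]
\end{theorem}

\begin{proof}
Let $X\sim N(u,1)$. We use the identities
\[
|x|=\frac2\pi\int_0^\infty\frac{1-\cos(tx)}{t^2}\,dt,
\qquad E\cos(tX)=e^{-t^2/2}\cos(tu).
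\]
By Tonelli's theorem they give
\[
E|X|-|u|=\frac2\pi\int_0^\infty\frac{1-e^{-t^2/2}}{t^2}\,\cos(tu)\,dt .
\]
The contribution of $[0,L]$ to the right side is exactly $Eh(X)$. So, for
every real $u$,
\[
\bigl|Eg(X)-|u|\bigr|\le\frac2\pi\int_L^\infty\frac{dt}{t^2}=\frac2{\pi L}.
\]
The function $(e^{t^2/2}-1)/t^2$ is increasing for $t>0$, as its power series
shows. Hence $|h|\le2e^{L^2/2}/(\pi L)=2\sqrt n/(\pi L)$. Also
$\V|X|\le E(|X|-|u|)^2\le1$, and thus $\V g(X)\le2+8n/(\pi L)^2$. By
\eqref{bv} the risk is at most
\[
\frac{12}{\pi^2\log n}+\frac2n
\le\Bigl(\frac{12}{\pi^2}+\frac2e\Bigr)\frac1{\log n}
\le\frac2{\log n}. \qedhere
\]
\end{proof}

Theorems~\ref{lower}, \ref{bounded} and~\ref{unbounded} together prove
Theorem~\ref{main}.

\subsection{The exact constant}

Cai and Low determined $R_n(\infty)$ up to a constant factor. Working with
frequencies also identifies the constant, which to our knowledge has not
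been done before.

\begin{theorem}\label{exact}
As $n\to\infty$, $R_n(\infty)=(\beta_*^2+o(1))/\log n$.
\end{theorem}

The proof is in Section~\ref{sec:exact}.

\section{Discussion}\label{sec:discussion}

Unbiased estimation by running the heat equation backward goes back to
\citet{Kolmogorov50}. \citet{ZL19} combine it with a frequency cutoff to
estimate smooth functionals. In deconvolution, \citet{HL08} estimate absolute
moments by Fourier methods. \citet{Pensky17} constructs estimators of odd
absolute moments from inversion formulas, relates them to $T(\theta)$, and
compares them with the estimator of Cai and Low. Her theory is formulated for
means drawn independently from a density in a smoothness class. The estimator
\eqref{gfour} belongs to this family, and no priority is claimed for the
Fourier idea. The point of Theorem~\ref{unbounded} is that, written as $|y|$
minus a bounded function, the estimator has bias and variance bounds that
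hold at every fixed mean.

\citet{LNS99} used a Fourier series for $|x|$, and \citet[Section~7]{CL11}
observe that this does not extend to unbounded means. Indeed, no periodic
function stays close to $|x|$ on the line. Nor does any polynomial, which is
why the polynomial method needs a preliminary test. In \eqref{gfour} the term
$|y|$ accounts for the growth at infinity, so the obstacle does not arise.

For bounded means, \eqref{gpoly} is the estimator of Cai and Low in another
form, since $E(y+\ii Z')^l$ is the $l$th Hermite polynomial. They bound its
variance term by term. This requires the second moments of shifted Hermite
polynomials and a quoted theorem on the coefficients of bounded polynomials.
Keeping $p_k$ in one piece replaces both by Jensen's inequality and Lagrange
interpolation.

The strategy of the lower bound, including the use of $M=\sqrt{\log n}$ for
unbounded means, is theirs. Proposition~\ref{two} replaces their constrained
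risk inequality and its optimization over a mixing weight. The identity
leading to $e^{st}$ is the usual second moment calculation for Gaussian
mixtures \citep{IS03}. Bounds of the type \eqref{hell} appear, for the
chi-square distance, in \citet{CL11} and \citet{WY20}.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of the two lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{priors}]
In $C[-M,M]$, the distance from $|t|$ to the polynomials of degree at most
$k$ is $M\delta_k>0$. By the Hahn--Banach and Riesz theorems, some signed
measure of total variation one annihilates these polynomials and gives $|t|$
the integral $M\delta_k$. Its total mass is zero, so it equals
$(\mu_1-\mu_0)/2$ for probability measures $\mu_0,\mu_1$. Average each
$\mu_j$ with its reflection about the origin. This preserves $m_j$ and the
even moments, and makes the odd moments zero.
\end{proof}

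\begin{proof}[Proof of Lemma~\ref{growth}]
Since $\delta_k\le1$, we have $|p_k|\le2$ on $[-1,1]$. Lagrange interpolation
at the points $-1+2j/k$, $0\le j\le k$, gives
\[
|p_k(z)|\le2\sum_{j=0}^k\frac{(1+|z|)^k}{(2/k)^k\,j!\,(k-j)!}
=2\,\frac{k^k}{k!}\,(1+|z|)^k\le2e^k(1+|z|)^k. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{exact}}\label{sec:exact}

Fix $c>0$ and put $M=\log n$ and $k=\lceil cM^{3/2}\rceil$. By \eqref{beta},
\begin{equation}\label{scale}
M\delta_k=\frac{\beta_*+o(1)}{c\sqrt{\log n}} .
\end{equation}
We show that $\sqrt{R_n(\infty)}$ is at most $(1+o(1))M\delta_k$ when $c<1$,
and at least $(1+o(1))M\delta_k$ when $c>1$. Letting $c\to1$ then proves the
theorem.

\medskip\noindent\emph{Upper bound.}
Let $c<1$. Put $\psi(x)=(\sin x/x)^2$ and define $q$ by
\[
|x|=q(x)+\psi(x)\,|\sin x| .
\]
On $(-\pi,\pi)$, $q(x)=|x|\{1-(\sin x/x)^3\}$ is $|x|^3$ times an analytic
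function. Away from zero, $q(x)=|x|-|\sin x|^3/x^2$. Hence $q$ is $C^2$, and
$q'$ and $q''$ are bounded on $\RR$.

The function $\psi$ is the characteristic function of a probability measure
on $[-2,2]$. Also, $p_k(\sin x)$ is a trigonometric polynomial of degree at
most $k$, with Fourier coefficients of modulus at most $2$. Therefore
\[
\psi(x)\,p_k(\sin x)=\int e^{\ii tx}\,\sigma(dt)
\]
for a complex measure $\sigma$ on $[-k-2,k+2]$ of total variation at most
$4k+2$. Take
\[
g(y)=Mq(y/M)+M\operatorname{Re}\int e^{\ii ty/M+t^2/(2M^2)}\,\sigma(dt).
\]
Let $X\sim N(u,1)$. By Taylor's formula, the first term of $g(X)$ has mean
within $\|q''\|_\infty/(2M)$ of $Mq(u/M)$. The second has mean
$M\psi(u/M)p_k(\sin(u/M))$, which is within $M\delta_k$ of
$M\psi(u/M)|\sin(u/M)|$. Thus, uniformly in $u$, the absolute bias is at most
$M\delta_k+O(1/M)$, and this is $(1+o(1))M\delta_k$ by \eqref{scale}.
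Moreover,
\[
\V g(X)\le2\|q'\|_\infty^2+2M^2(4k+2)^2e^{(k+2)^2/M^2}=n^{c^2+o(1)} .
\]
As $c<1$, the second term of \eqref{bv} is negligible.

\medskip\noindent\emph{Lower bound.}
Let $c>1$. Fix $b\in(1,c)$ and then $a>0$ with $b\sinh a<ca$. Take the priors
of Lemma~\ref{priors}, and put $\nu=\mu_1-\mu_0$ and
$\hat\nu(t)=\int e^{\ii tx}\nu(dx)$.

We first bound $\hat\nu$ by the classical estimate for Chebyshev series.
The function $w\mapsto e^{\ii tM\cos w}$ is even, entire and $2\pi$-periodic.
Shifting the contour to $\operatorname{Im}w=\pm a$ bounds its $l$th Fourier
coefficient in modulus by $e^{M|t|\sinh a-|l|a}$. The terms with $|l|\le k$
sum to a polynomial of degree at most $k$ in $x=M\cos w$, which $\nu$
annihilates. Consequently
\[
|\hat\nu(t)|\le4\sum_{l>k}e^{M|t|\sinh a-la}
\le\frac4a\,e^{M|t|\sinh a-ka}.
\]
For $|t|\le b\sqrt M$ this is at most
$(4/a)\exp\{-(ca-b\sinh a)(\log n)^{3/2}\}$, which decays faster than any
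power of $n$. For other $t$ we use $|\hat\nu(t)|\le2$. Plancherel's identity
then gives
\[
\int(f_1-f_0)^2=\frac1{2\pi}\int|\hat\nu(t)|^2e^{-t^2}\,dt=O(n^{-b^2}).
\]

Now replace $\mu_j$ by $\tilde\mu_j=(1-M^{-1})\mu_j+M^{-1}N(0,M^2)$. The new
marginal densities satisfy $|\tilde f_1-\tilde f_0|\le|f_1-f_0|$, and on
$[-2M,2M]$ both are at least an absolute positive constant times $M^{-2}$.
Outside that interval we use
$(\tilde f_1^{1/2}-\tilde f_0^{1/2})^2\le|\tilde f_1-\tilde f_0|\le f_0+f_1$.
The squared Hellinger distance between $\tilde f_0$ and $\tilde f_1$ is
therefore at most
\[
O(M^2)\int(f_1-f_0)^2+2P(|Z|>M)=o(1/n).
\]
The measures $\tilde\mu_j$ have second moments at most $M^2$, and their first
absolute moments differ by $2(M-1)\delta_k$. Proposition~\ref{two}, applied
to the unrestricted problem, gives
\[
\sqrt{R_n(\infty)}\ge(1-o(1))(M-1)\delta_k-\frac M{\sqrt n}
=(1+o(1))M\delta_k ,
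\]
as required. \qed

\end{document}
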